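\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Barycentric interpolation inequalities on\\ sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an interpolation inequality and a Jensen inequality for the Wasserstein barycenter of finitely many measures on an ideal sub-Riemannian manifold. This answers a question of Lin and extends a theorem of Barilari and Rizzi from two marginals to several. We show that the known two-marginal inequalities with constant coefficients have no analogue of the same form for three or more marginals, and we find their replacement in the Heisenberg group $\Hn$. In particular, the barycenters of $m$ sets $A_i\subset\Hn$ fill a volume of at least $\big(\frac{2n}{(2n+3)m-3}\big)^{2n}\min_i|A_i|$. When $m\ge 2n+2$, this bound is optimal for every choice of the volumes $|A_i|$.
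\end{abstract}

\section{Introduction}

This paper concerns the distortion of volume caused by taking barycenters in a sub-Riemannian manifold. Let $M$ be a connected manifold of dimension $N$, with a smooth positive measure $\vol$ and a bracket generating distribution $\mathcal D$ of constant rank $r<N$ carrying a smooth metric. We denote the Carnot--Carath\'eodory distance by $d$. We assume throughout that the structure is \emph{ideal}: $(M,d)$ is complete, and no nonconstant minimizing geodesic is abnormal. Complete contact manifolds are ideal, and the absence of abnormal minimizers is generic when $r\ge3$; see \cite{BR}.

Fix $m\ge2$ and weights $\lambda_1,\dots,\lambda_m>0$ with sum $1$. A \emph{barycenter} of $x=(x_1,\dots,x_m)\in M^m$ is a point $y$ minimizing $\sum_i\lambda_id^2(x_i,y)$, and we then call $(x,y)$ a \emph{configuration}. For compact sets $A_i\subset M$, let $Z=Z(A_1,\dots,A_m)$ be the compact set of all barycenters of points of $A_1\times\dots\times A_m$. Given compactly supported probability measures $\mu_i=\rho_i\vol$, their \emph{Wasserstein barycenter} is the probability measure $\nu$ minimizing
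\begin{equation}\tag{\textbf{B}}\label{B}
\sum_{i=1}^m\lambda_iW_2^2(\mu_i,\nu).
\end{equation}
We want to bound the density $\rho$ of $\nu$ and its entropy $\Ent(\nu)=\int\rho\log\rho\,d\vol$ from above, and the volume of $Z$ from below.

In Riemannian geometry these questions are well understood. The case $m=2$ is the interpolation inequality of Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS}. For general $m$, problem \eqref{B} was introduced in Euclidean space by Agueh and Carlier \cite{AC}, and was treated on manifolds by Kim and Pass \cite{KP15,KP17}. When the Ricci curvature is nonnegative, the results of \cite{KP17} give
\begin{equation}\label{riem}
\Ent(\nu)\le\sum_i\lambda_i\Ent(\mu_i),\qquad \vol(Z)^{1/N}\ge\sum_i\lambda_i\vol(A_i)^{1/N}.
\end{equation}
Han, Liu and Zhu \cite{HLZ} have made the first of these, the Jensen inequality, the basis of a synthetic curvature condition.

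In sub-Riemannian geometry, \eqref{riem} fails already for $m=2$, as Juillet \cite{J} showed in the Heisenberg group $\Hn$. Balogh, Krist\'aly and Sipos \cite{BKS} found a substitute. For $m=2$ and $N=2n+1$, they proved that in $\Hn$, with Lebesgue measure $|\cdot|$,
\begin{equation}\label{bks}
\Ent(\nu)\le\sum_{i=1}^2\lambda_i\big(\Ent(\mu_i)-2\log\lambda_i\big),\qquad |Z|^{1/N}\ge\sum_{i=1}^2\big(\lambda_i^{2n+3}|A_i|\big)^{1/N}.
\end{equation}
Barilari and Rizzi \cite{BR} then established the two-marginal interpolation inequality on every ideal manifold. Since barycenters are not associative, these results cannot be iterated to reach $m\ge3$. For several marginals, the Monge problem and the absolute continuity of $\nu$ were studied by Pass, Pinamonti and Vedovato \cite{PPV} in $\Hn$, and by Lin \cite{Lin} on ideal manifolds. At the end of \cite{Lin}, Lin asks for Jensen-type inequalities and multi-marginal interpolation inequalities in this setting. Our purpose is to supply them.

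To each configuration we attach \emph{distortion coefficients} $\beta_1,\dots,\beta_m$. At a nondegenerate configuration, $\beta_i$ is the Jacobian of the map $x_i\mapsto y$, the other points being fixed; the full definition is in \eqref{beta} and \eqref{betastatic}. Our main result is the following.

\begin{theorem}\label{main}
Let $\mu_i=\rho_i\vol$ be compactly supported probability measures, let $\nu=\rho\vol$ be their Wasserstein barycenter, and let $T_i$ be the optimal map from $\nu$ to $\mu_i$. For $\nu$-almost every $y$, the pair $\big((T_1y,\dots,T_my),y\big)$ is a configuration, and its distortion coefficients satisfy
\begin{equation}\label{interp}
\frac1{\rho(y)^{1/N}}\ \ge\ \sum_{i=1}^m\frac{\beta_i^{1/N}}{\rho_i(T_iy)^{1/N}}.
\end{equation}
If the $\mu_i$ have finite entropy, then
\begin{equation}\label{jensen}
\Ent(\nu)\le\sum_i\lambda_i\Ent(\mu_i)+\int\sum_i\lambda_i\log\frac{\lambda_i^N}{\beta_i}\,d\nu.
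\end{equation}
\end{theorem}

That $\nu$ and the $T_i$ are well defined and that $\nu$ has a density is not new (see \cite{Lin}), but we include the short proof. For $m=2$, \eqref{interp} recovers the inequality of \cite{BR}. Borell--Brascamp--Lieb and Brunn--Minkowski inequalities follow (Corollary \ref{bbl}), and the coefficients cannot be improved (Lemma \ref{sharp}).

One might expect lower bounds on the $\beta_i$ to turn Theorem \ref{main} into a version of \eqref{bks} for $m\ge3$. This never happens.

\begin{theorem}\label{fail}
Let $m\ge3$, let $U\subset M$ be open and nonempty, and let $L>1$. There are compact sets $A_1,\dots,A_m\subset U$ of positive volume such that
\[
\vol(Z)\le2\vol(A_1)\qquad\text{and}\qquad\vol(A_j)\ge L\vol(A_1)\quad\text{for all }j\ge2.
\]
Consequently, $\Ent(\nu)-\sum_i\lambda_i\Ent(\mu_i)$ is unbounded from above among measures $\mu_i$ with bounded densities supported in $U$.
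\end{theorem}

Jensen's inequality with an additive error has been studied by Han and Liu \cite{HL}, who show by an example that it does not follow from its two-point case. Theorem \ref{fail} says that it fails on every ideal manifold of rank $r<N$, for all weights, as soon as $m\ge3$. It also suggests that the sum in the Brunn--Minkowski inequality should be replaced by a minimum. In the Heisenberg group we prove this with the best constants. Put
\begin{equation}\label{bi}
b_i=\left(\frac{2n\lambda_i}{2n+3-3\lambda_i}\right)^{2n}.
\end{equation}

\begin{theorem}\label{heis}
Let $M=\Hn$, with Lebesgue measure.
\begin{enumerate}
\item In the setting of Theorem \ref{main}, $\rho(y)\le\max_i\rho_i(T_iy)/b_i$ for $\nu$-almost every $y$. For all nonempty compact sets $A_i$,
\begin{equation}\label{BM}
|Z(A_1,\dots,A_m)|\ \ge\ \min_i\,b_i|A_i|.
\end{equation}
\item Let $m\ge3$ and $v_1,\dots,v_m>0$, and let $\mathcal V$ be the infimum of $|Z|$ over compact sets with $|A_i|=v_i$. If $\lambda_i<\frac1{2n+1}$ for every $i$, then
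\[
\mathcal V=\min_i\,b_iv_i .
\]
For arbitrary weights, $\mathcal V\le\min_i\lambda_i^{2n}v_i\le e^3\min_ib_iv_i$.
\end{enumerate}
\end{theorem}

The error term in \eqref{jensen} can also be expressed through distances alone. It compares an arithmetic mean with a geometric mean.

\begin{theorem}\label{heisent}
Let $M=\Hn$, let the $\mu_i$ have finite entropy, and put $d_i(y)=d(y,T_iy)$. Then
\[
\Ent(\nu)\le\sum_i\lambda_i\Ent(\mu_i)+2n\log\Big(1+\frac3{2n}\Big)+\int\log\frac{\sum_i\lambda_id_i^{-2}}{\prod_id_i^{-2\lambda_i}}\,d\nu .
\]
The integrand is read as $0$ where all the $d_i$ vanish, and as $+\infty$ where some but not all vanish. For equal weights and $m\ge2n+1$, the constant $2n\log(1+\frac3{2n})$ cannot be lowered.
\end{theorem}

We do not determine $\mathcal V$ exactly when some weight is at least $\frac1{2n+1}$; in that case Theorem \ref{heis} locates it up to the factor $e^3$. We also do not treat infinitely many marginals or non-ideal structures.

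Let us comment on the method. Kim and Pass \cite[Lemma 3.1]{KP15} observed that a Riemannian barycenter avoids the cut loci of the $x_i$, because at a minimum of a sum of semiconcave functions each summand has second differences bounded from below. Thanks to a description of the cut locus in \cite{BR}, this argument works on ideal manifolds provided no $x_i$ equals $y$. We can then combine a Hessian balance with Minkowski's determinant inequality, as in \cite{KP17}, and no Jacobi fields are needed. On the diagonal $d^2$ is not semiconcave, so we localize the dual potentials and treat the mass which does not move separately, as in the two-marginal theory \cite{FR}. The blow-up of the Hessian of $d^2$ near the diagonal is also what distinguishes $m\ge3$ from $m=2$. With three points, one of them can approach the barycenter while the others stay away, and it then controls the barycenter in the directions transverse to $\mathcal D$. In $\Hn$ we measure this effect by an exact formula for $\beta_i$, and prove that $\sum_i(\beta_i/b_i)^{1/N}\ge1$ even though the individual coefficients can be arbitrarily small.

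Section 2 collects known facts about the distance and about duality. Section 3 contains the lemmas on barycenters, and Theorems \ref{main} and \ref{fail} are proved in Section 4. Section 5 is devoted to the Heisenberg group. In the last section we extend the first part of Theorem \ref{heis} to other Carnot groups.

\section{The squared distance and duality}

We write $c=d^2/2$. Derivatives, semiconcavity and Lipschitz continuity always refer to smooth charts, and $\vartheta$ denotes the density of $\vol$ in the chart being used. A pair $(x,y)$ with $x\ne y$ is \emph{regular} if the two points are joined by exactly one minimizing geodesic and are not conjugate along it. We use the following facts about ideal structures.

\begin{itemize}
\item[(F1)] The function $c$ is locally semiconcave, hence locally Lipschitz, off the diagonal of $M\times M$ \cite{CR}, \cite[Theorem 5.9]{FR}.
\item[(F2)] The regular pairs form an open set on which $c$ is smooth. On this set $x=\exp_y(-\nabla_yc(x,y))$, where $\exp_y:T_y^*M\to M$ is the smooth exponential map; in particular the mixed Hessian $D^2_{xy}c$ is invertible. Two distinct interior points of a minimizing geodesic form a regular pair, and short arcs of the curves $\tau\mapsto\exp_y(\tau p)$ are minimizing. See \cite{ABB} and \cite[Section 2]{BR}.
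\item[(F3)] If $x\ne y$ and $(x,y)$ is not regular, then
\[
\liminf_{h\to0}\frac{c(x,y+h)+c(x,y-h)-2c(x,y)}{|h|^2}=-\infty
\]
\cite[Theorem 6]{BR}.
\item[(F4)] If $\mu,\mu'$ are compactly supported probability measures and $\mu\ll\vol$, there is a unique optimal plan between them for the cost $c$, and it is induced by a map from $\mu$ to $\mu'$ \cite[Section 3]{FR}.
\end{itemize}

Let $K_i$ be the support of $\mu_i$. The multi-marginal problem associated with \eqref{B} is to minimize
\begin{equation}\tag{\textbf{K}}\label{K}
\int\min_y\sum_i\lambda_ic(x_i,y)\,d\gamma(x)
\end{equation}
among probability measures $\gamma$ on $\prod_iK_i$ with marginals $\mu_i$. The cost is continuous and the $K_i$ are compact. By Kantorovich duality (see \cite{Ke} and \cite[Section 2]{KP15}), a minimizer exists, and there are continuous functions $u_i$ on $K_i$ such that $\sum_i\lambda_i\int u_i\,d\mu_i=\min\eqref{K}$ and
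\begin{equation}\label{dual}
\sum_i\lambda_i\big[c(x_i,y)-u_i(x_i)\big]\ge0\qquad\text{for all }x\in\textstyle\prod_iK_i,\ y\in M.
\end{equation}
Let $\Gamma$ be the set of $(x,y)$ for which equality holds. It is compact and consists of configurations.

Given a competitor $\nu$ in \eqref{B}, glue optimal plans between $\nu$ and the $\mu_i$ into a measure $\pi$ on $M^m\times M$. Integrating \eqref{dual} gives $\frac12\sum_i\lambda_iW_2^2(\mu_i,\nu)\ge\min\eqref{K}$, with equality exactly when $\pi(\Gamma)=1$. Equality is attained by the image of an optimal $\gamma$ under a Borel selection of barycenters. Thus Wasserstein barycenters exist, and for each of them the glued measure $\pi$ is concentrated on $\Gamma$. In particular they have compact support.

\section{Properties of barycenters and of the distortion coefficients}

A configuration $(x,y)$ is \emph{moving} if $x_i\ne y$ for all $i$, and \emph{static} otherwise. The first lemma is proved by the argument of \cite[Lemma 3.1]{KP15}.

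\begin{lemma}\label{nocut}
In a moving configuration, every pair $(x_i,y)$ is regular.
\end{lemma}

\begin{proof}
Let $\Delta_j(h)=c(x_j,y+h)+c(x_j,y-h)-2c(x_j,y)$. By (F1), $\Delta_j(h)\le C|h|^2$ for all $j$ and small $h$. Since $y$ is a barycenter, $\sum_j\lambda_j\Delta_j(h)\ge0$. Hence $\lambda_i\Delta_i(h)\ge-C|h|^2$, and (F3) gives the claim.
\end{proof}

At a moving configuration we therefore have
\begin{equation}\label{balance}
\sum_j\lambda_j\nabla_yc(x_j,y)=0,\qquad H:=\sum_j\lambda_jD^2_yc(x_j,y)\ge0.
\end{equation}
We call the configuration \emph{nondegenerate} if $H$ is positive definite, and then define
\begin{equation}\label{beta}
\beta_i=\frac{\lambda_i^N\kappa_i}{\det H},\qquad\kappa_i=\frac{\vartheta(y)}{\vartheta(x_i)}\,\big|\det D^2_{xy}c(x_i,y)\big|.
\end{equation}
By the implicit function theorem, the first equation in \eqref{balance} locally defines $y$ as a smooth function of $x$, and $\beta_i$ is the Jacobian of $x_i\mapsto y$ with respect to $\vol$. So $\beta_i$ does not depend on the charts. For $m=2$ it is the distortion coefficient of \cite{BR}. If $H$ is singular we put $\beta_i=+\infty$. At a static configuration, with $I=\{i:x_i=y\}$, we put
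\begin{equation}\label{betastatic}
\beta_i=\Big(\frac{\lambda_i}{\sum_{j\in I}\lambda_j}\Big)^N\quad(i\in I),\qquad\beta_i=0\quad(i\notin I).
\end{equation}

The next lemma describes $\Gamma$ near its moving points.

\begin{lemma}\label{local}
Every moving point of $\Gamma$ has a relatively open neighborhood $G\subset\Gamma$ with the following property. There are a compact set $E$ in a chart of $M$ and Lipschitz maps $R_i$ from $E$ into charts of $M$ such that:
\begin{enumerate}
\item if $(x,y)\in G$, then $(x,y)$ is moving, $y\in E$, and $x_i=R_i(y)$ for all $i$;
\item for Lebesgue almost every $y\in E$, with $x_i=R_i(y)$ and $H$ as in \eqref{balance},
\begin{equation}\label{mink}
(\det H)^{1/N}\ge\sum_i\lambda_i\Big(\big|\det D^2_{xy}c(x_i,y)\big|\,\big|\det DR_i(y)\big|\Big)^{1/N}.
\end{equation}
\end{enumerate}
Here $DR_i$ is the differential of a Lipschitz extension of $R_i$.
\end{lemma}

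\begin{proof}
Let $(\bar x,\bar y)\in\Gamma$ be moving. By Lemma \ref{nocut} and (F2), we can choose closed coordinate balls $B_i$ centered at $\bar x_i$ and $B$ centered at $\bar y$ such that each $B_i\times B$ consists of regular pairs. Let $B'$ be the closed ball concentric with $B$ with one third of its radius. Define
\[
\psi_i(y)=\min_{x_i\in K_i\cap B_i}\big[c(x_i,y)-u_i(x_i)\big],\qquad y\in B.
\]
These functions are semiconcave, and $\sum_i\lambda_i\psi_i\ge0$ by \eqref{dual}. Let $E$ be the set of points of $B'$ at which this sum vanishes.

Fix $y\in E$, choose a minimizer $x_i$ for each $\psi_i(y)$, and put $p_i=\nabla_yc(x_i,y)$. Whenever $y+h\in B$,
\[
\psi_i(y+h)-\psi_i(y)-p_i\cdot h\le C|h|^2,
\]
with $C$ independent of $y$. Since $\sum_i\lambda_i\psi_i$ has a minimum at $y$, it follows that $\sum_i\lambda_ip_i=0$. The weighted sum of the left hand sides is then nonnegative, so after enlarging $C$,
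\begin{equation}\label{twosided}
\big|\psi_i(y+h)-\psi_i(y)-p_i\cdot h\big|\le C|h|^2.
\end{equation}
Thus $\psi_i$ is differentiable at $y$, with gradient $p_i$. By (F2) the minimizer is unique, and equals $R_i(y):=\exp_y(-\nabla\psi_i(y))$.

Let $y,y'\in E$ and $|h|=|y-y'|$, so that $y'+h\in B$. Use \eqref{twosided} to expand $\psi_i(y'+h)$ about $y$ and about $y'$, and to expand $\psi_i(y')$ about $y$. This gives
\[
\big|(\nabla\psi_i(y)-\nabla\psi_i(y'))\cdot h\big|\le6C|y-y'|^2.
\]
Hence $\nabla\psi_i$ and $R_i$ are Lipschitz on $E$.

Let $G$ be the intersection of $\Gamma$ with the interior of $\prod_iB_i\times B'$. If $(x,y)\in G$, then
\[
0=\sum_i\lambda_i\big[c(x_i,y)-u_i(x_i)\big]\ge\sum_i\lambda_i\psi_i(y)\ge0.
\]
So $y\in E$ and each $x_i$ is a minimizer, which proves the first assertion.

By the theorems of Lebesgue, Rademacher and Alexandrov, almost every $y\in E$ is a density point of $E$ at which each $R_i$ is differentiable and each $\psi_i$ is twice differentiable. The latter means that $\psi_i$ has a second order Taylor expansion and its superdifferential has the corresponding first order expansion \cite[Theorem 14.25]{V}. Fix such a point. As $c(x_i,\cdot)-\psi_i$ has a minimum at $y$, the symmetric matrix
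\[
P_i=D^2_yc(x_i,y)-D^2\psi_i(y)
\]
is nonnegative. On $E$ we have $\sum_i\lambda_i\nabla\psi_i=0$ and $\nabla_yc(R_i(\cdot),\cdot)=\nabla\psi_i$. Differentiating these identities at the density point $y$ gives
\[
\sum_i\lambda_iP_i=H,\qquad D_x\nabla_yc(x_i,y)\,DR_i(y)=-P_i.
\]
Now \eqref{mink} follows from the concavity of $\det^{1/N}$ on nonnegative symmetric matrices.
\end{proof}

To test our inequalities we use small ellipsoids, in the spirit of \cite{J}.

\begin{lemma}\label{sharp}
Let $(x,y)$ be a nondegenerate moving configuration in which $y$ is the only barycenter of $x$, and let $v_1,\dots,v_m>0$. There are compact sets $A_i^\eps$ shrinking to $x_i$ as $\eps\to0$, such that $\vol(A_i^\eps)=(1+o(1))\eps^Nv_i$ and
\[
\vol Z(A_1^\eps,\dots,A_m^\eps)\le(1+o(1))\,\eps^N\Big(\sum_i(\beta_iv_i)^{1/N}\Big)^N.
\]
The sets $Z(A_1^\eps,\dots,A_m^\eps)$ shrink to $y$. If $\vartheta\equiv1$, then $\vol(A_i^\eps)=\eps^Nv_i$ exactly.
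\end{lemma}

\begin{proof}
By compactness, all barycenters of tuples near $x$ lie near $y$. They solve the first equation in \eqref{balance}, so by the implicit function theorem the barycenter of $x+h$ is unique and has the form $y+\sum_iL_ih_i+O(|h|^2)$. Here $L_i$ is invertible, with $|\det L_i|\,\vartheta(y)/\vartheta(x_i)=\beta_i$. Let $\Omega\subset\R^N$ be the closed ball centered at $0$ with Lebesgue measure $1/\vartheta(y)$, and take
\[
A_i^\eps=x_i+\eps(\beta_iv_i)^{1/N}L_i^{-1}\Omega.
\]
These sets have the stated volumes, and their barycenters lie in the ball $y+\big(\eps\sum_i(\beta_iv_i)^{1/N}+O(\eps^2)\big)\Omega$.
\end{proof}

\section{Proofs of the general results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu$ be a Wasserstein barycenter, and let $\pi$ be the glued measure from Section 2. The moving part of $\Gamma$ is covered by countably many sets $G$ from Lemma \ref{local}.

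We first check that $\nu$ is absolutely continuous. Let $S\subset M$ be a Borel null set. For each $G$ we have
\[
\pi\big(G\cap\{y\in S\}\big)\le\mu_1\big(R_1(E\cap S)\big)=0,
\]
because Lipschitz maps preserve null sets. For each $i$ we also have $\pi(\{x_i=y\in S\})\le\mu_i(S)=0$. Hence $\nu(S)=0$.

If $\nu'$ is another barycenter, the averages of the optimal plans for $\nu$ and $\nu'$ must be optimal for $(\nu+\nu')/2$, since this measure cannot give a smaller value in \eqref{B}. By (F4), the averaged plan starting from $\mu_1$ is induced by a map. So the optimal maps from $\mu_1$ to $\nu$ and to $\nu'$ agree, and $\nu'=\nu$.

Applying (F4) in both directions, we see that $\pi=(T_1,\dots,T_m,\mathrm{id})_\#\nu$ and that each $T_i$ has a left inverse $\nu$-almost everywhere. Write $T=(T_1,\dots,T_m)$. Choose a Borel set $Y$ of full $\nu$-measure on which every $T_i$ is injective, $(Ty,y)\in\Gamma$, and the functions $\rho$ and $\rho_i\circ T_i$ are positive and finite. Then
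\begin{equation}\label{mass}
\nu(S)=\mu_i(T_iS)\qquad\text{for every Borel set }S\subset Y.
\end{equation}

Consider the set of $y\in Y$ with $(Ty,y)\in G$. There $T_i=R_i$, so \eqref{mass} and the area formula give, almost everywhere on this set,
\[
\rho(y)\vartheta(y)=\rho_i(T_iy)\,\vartheta(T_iy)\,|\det DR_i(y)|.
\]
Substituting in \eqref{mink}, we obtain
\[
(\det H)^{1/N}\ge\sum_i\lambda_i\Big(\frac{\kappa_i\,\rho(y)}{\rho_i(T_iy)}\Big)^{1/N}>0.
\]
So the configuration is nondegenerate, and \eqref{interp} follows from \eqref{beta}.

On the set $\{y\in Y:T_iy=y\}$, \eqref{mass} gives $\rho=\rho_i$ almost everywhere. In view of \eqref{betastatic}, \eqref{interp} therefore holds with equality at almost every static configuration. This proves \eqref{interp}.

Finally, \eqref{interp} and the inequality between arithmetic and geometric means give
\[
1\ge\sum_i\lambda_i\Big(\frac{\beta_i\,\rho}{\lambda_i^N\,\rho_i\circ T_i}\Big)^{1/N}\ge\prod_i\Big(\frac{\beta_i\,\rho}{\lambda_i^N\,\rho_i\circ T_i}\Big)^{\lambda_i/N},
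\]
that is,
\[
\log\rho\le\sum_i\lambda_i\log\rho_i\circ T_i+\sum_i\lambda_i\log\frac{\lambda_i^N}{\beta_i}.
\]
The functions $\log\rho_i\circ T_i$ are $\nu$-integrable, and so is the negative part of $\log\rho$, since $\nu$ has compact support. Hence the integral in \eqref{jensen} is defined in $(-\infty,+\infty]$, and integration gives \eqref{jensen}.
\end{proof}

\begin{corollary}\label{bbl}
\begin{enumerate}
\item Let $f_1,\dots,f_m,h:M\to[0,\infty)$ be Borel functions, with each $f_i$ compactly supported and of integral $1$. Suppose that
\[
h(y)\ge\Big(\sum_i\big(\beta_i/f_i(x_i)\big)^{1/N}\Big)^{-N}
\]
for every configuration with $\prod_if_i(x_i)>0$. Then $\int h\,d\vol\ge1$.
\item Let $A_i$ be compact sets of positive volume, and let $\beta_i^*$ be the infimum of $\beta_i$ over configurations with $x\in\prod_jA_j$. Then
\[
\vol(Z)^{1/N}\ge\sum_i\big(\beta_i^*\vol(A_i)\big)^{1/N}.
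\]
\end{enumerate}
\end{corollary}

\begin{proof}
For the first part, take $\mu_i=f_i\vol$; then $h\ge\rho$ holds $\nu$-almost everywhere by \eqref{interp}. For the second, take $\mu_i$ uniform on $A_i$. Then $\nu$ is concentrated on $Z$, so $1\le\vol(Z)\|\rho\|_\infty$, and \eqref{interp} bounds $\|\rho\|_\infty$.
\end{proof}

We will use twice the following consequence of the convexity of $s\log s$ and of $\nu(Z)=1$. If $\mu_i$ is uniform on $A_i$, then
\begin{equation}\label{entlow}
\Ent(\nu)-\sum_i\lambda_i\Ent(\mu_i)\ge-\log\vol(Z)+\sum_i\lambda_i\log\vol(A_i).
\end{equation}

\begin{proof}[Proof of Theorem \ref{fail}]
Put $\lambda_*=\lambda_3+\dots+\lambda_m$ and $R=1+\lambda_2/\lambda_*$. Fix $o\in U$ and a geodesic $\chi(\tau)=\exp_o(\tau p)$, of speed $\omega>0$, which is minimizing on $[-R,R]$ and stays in a chart inside $U$. For small $t>0$, set
\[
\tau_1=0,\quad\tau_2=1,\quad\tau_3=\dots=\tau_m=\frac{t-\lambda_2}{\lambda_*},\qquad x_i=\chi(\tau_i),\quad y=\chi(t).
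\]
Note that $\sum_i\lambda_i\tau_i=t$. By (F2), any two of the four points $x_1,x_2,x_3,y$ form a regular pair.

The point $y$ is the only barycenter of $x$. Indeed, given $y'\in M$, define $\tau$ by $d(x_3,y')=\omega(\tau-\tau_3)$. The triangle inequality gives $d(x_i,y')\ge\omega|\tau-\tau_i|$, and $\sum_i\lambda_i(\tau-\tau_i)^2$ is smallest only at $\tau=t$. So $y$ is a barycenter, and any barycenter $y'$ satisfies $d(x_3,y')=\omega(t-\tau_3)$ and $d(y',x_2)=\omega(1-t)$. It then lies on the unique minimizing geodesic from $x_3$ to $x_2$, and equals $y$.

Write $H_i=D_y^2c(x_i,y)$ and $H'=(1-t)H_1+tH_2$. With $\lambda'=\lambda_2-\lambda_1t/(1-t)>0$, we have
\[
H=\frac{\lambda_1}{1-t}H'+\big(\lambda'H_2+\lambda_*H_3\big).
\]
Since $\lambda'(1-t)=\lambda_*(t-\tau_3)$, the point $y$ minimizes $\lambda'c(x_2,\cdot)+\lambda_*c(x_3,\cdot)$. The last bracket is therefore nonnegative, and
\begin{equation}\label{HH}
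H\ge\frac{\lambda_1}{1-t}H'.
\end{equation}

For $(x_1',x_2')$ near $(x_1,x_2)$, let $Y_t(x_1',x_2')$ be the point at time $t$ on the minimizing geodesic from $x_1'$ to $x_2'$, parametrized on $[0,1]$. It is smooth in all its variables, up to $t=0$, and it minimizes $(1-t)c(x_1',\cdot)+tc(x_2',\cdot)$. Differentiating the first order condition for this minimum, and using that $D^2_{xy}c$ is invertible, we find that $H'$ is invertible, hence positive definite. We also find that the Jacobians of $Y_t$ in its two variables, at $(x_1,x_2)$, are
\[
J_1(t)=\frac{(1-t)^N\kappa_1}{\det H'},\qquad J_2(t)=\frac{t^N\kappa_2}{\det H'}.
\]
As $t\to0$ we have $J_1(t)\to1$, since $Y_0(x_1',x_2')=x_1'$. On the other hand, $Y_t(o,\exp_op')=\exp_o(tp')$ for $p'$ near $p$, and $p$ is not a critical point of $\exp_o$. Thus $J_2(t)=O\big(t^N|\det D\exp_o(tp)|\big)$. The range of $D\exp_o(0)$ is $\mathcal D_o\ne T_oM$, so $J_2(t)=o(t^N)$.

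For $j\ge2$, the number $\kappa_j$ has a positive finite limit as $t\to0$. It follows that $\det H'\to\infty$. By \eqref{HH}, the configuration $(x,y)$ is nondegenerate, and
\[
\beta_1\le J_1(t)\to1,\qquad\beta_j\to0\quad(j\ge2).
\]
Take $v_1=1$ and $v_j=2L$ for $j\ge2$, and fix $t$ so small that $\big(\sum_i(\beta_iv_i)^{1/N}\big)^N<2$. Lemma \ref{sharp} then provides the required sets. For the uniform measures on them, the right hand side of \eqref{entlow} is at least $(1-\lambda_1)\log L-\log2$, which tends to infinity with $L$.
\end{proof}

\section{Barycenters in the Heisenberg group}

We identify $\Hn$ with $\R^{2n}\times\R$, with the product
\[
(q,z)(q',z')=\big(q+q',\,z+z'+\tfrac12\langle Jq,q'\rangle\big),
\]
where $J$ is the standard complex structure. Horizontal curves satisfy $\dot z=\frac12\langle Jq,\dot q\rangle$ and have speed $|\dot q|$. Here $N=2n+1$ and $\vartheta\equiv1$. Left translations are isometries which preserve Lebesgue measure, so the $\beta_i$ are invariant under them.

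For $|s|<\pi$, define the following functions, extended by continuity to $s=0$:
\[
\varphi(s)=s\cot s,\qquad\sigma(s)=\frac s{\sin s}\ge1,\qquad\delta(s)=1-\varphi(s).
\]
Direct computation gives
\begin{equation}\label{trig}
\varphi^2+s^2=\sigma^2,\qquad-\varphi''\sin^2s=2\delta,\qquad(1+\varphi'^2)\sin^2s=\delta^2+s^2.
\end{equation}
Moreover,
\begin{equation}\label{delta}
s^2/3\le\delta\le\sigma s^2/3.
\end{equation}
The lower bound holds because the Taylor series of $\delta$ has nonnegative coefficients and starts with $s^2/3$. The upper bound follows from $\delta\sin s=\int_0^su\sin u\,du\le s^3/3$ for $s>0$.

We use the classical formula for the distance \cite{BGG} in its variational form; see \cite{Li} for such formulas on step two groups. For $x=(q,z)$ and $y=(q',z')$,
\begin{equation}\label{dist}
c(x,y)=\sup_{|s|<\pi}\Phi(x,y,s),\quad\Phi=\tfrac12\varphi(s)|q-q'|^2+s\big(2z-2z'+\langle q',Jq\rangle\big).
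\end{equation}
The pair $(x,y)$ is regular exactly when $q\ne q'$. In that case the supremum is attained at a single $s$, where $\Phi_{ss}<0$, and $d(x,y)=\sigma(s)|q-q'|$.

Consider a moving configuration, translated so that $y=0$. Write $x_i=(q_i,z_i)$ and $d_i=d(x_i,0)$; by Lemma \ref{nocut}, $q_i\neq0$. Let $s_i$ be the maximizer in \eqref{dist} for $(x_i,0)$, and use the subscript $i$ for values at $s_i$. Put
\begin{gather*}
w_i=\frac8{-\varphi_i''|q_i|^2},\qquad a_i=\tfrac12(\varphi_i'q_i-Jq_i),\qquad W=\sum_i\lambda_iw_i,\qquad t_i=\frac{\lambda_iw_i}W,\\
\bar a=\sum_it_ia_i,\qquad V=\sum_i\lambda_iw_i\,(a_i-\bar a)\otimes(a_i-\bar a),\qquad F=\sum_i\lambda_i\varphi_i.
\end{gather*}
The $t_i$ are positive and have sum $1$. By \eqref{trig}, $w_i=4s_i^2/(\delta_id_i^2)$ and $w_i|a_i|^2=\delta_i+s_i^2/\delta_i$. So \eqref{delta} yields
\begin{equation}\label{wbounds}
\frac{12}{\sigma_id_i^2}\le w_i\le\frac{12}{d_i^2},\qquad w_i|a_i|^2\le3+\delta_i.
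\end{equation}

\begin{lemma}\label{formula}
The configuration is nondegenerate if and only if the $2n\times2n$ matrix $FI+V$ is positive definite. In that case
\begin{equation}\label{betaheis}
\beta_i=\frac{\lambda_i^{2n}\,t_i\,\sigma_i^{2n}}{\det(FI+V)}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{dist} twice in the variables $(x,y)$ gives
\[
D^2c=D^2\Phi-\frac{\nabla\Phi_s\otimes\nabla\Phi_s}{\Phi_{ss}}.
\]
At $(x_i,0,s_i)$ we have
\[
\nabla_y\Phi_s=-2(a_i,1),\qquad\nabla_x\Phi_s=2\big(\tfrac12\varphi_i'q_i,1\big),\qquad\Phi_{ss}=-4/w_i.
\]
Therefore
\begin{align*}
D_y^2c(x_i,0)&=\begin{pmatrix}\varphi_iI&0\\0&0\end{pmatrix}+w_i\,(a_i,1)\otimes(a_i,1),\\
D_x\nabla_yc(x_i,0)&=\begin{pmatrix}-\varphi_iI+s_iJ&0\\0&0\end{pmatrix}-w_i\,(a_i,1)\otimes\big(\tfrac12\varphi_i'q_i,1\big).
\end{align*}
In the second matrix, subtracting multiples of the last row from the others gives
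\[
\kappa_i=w_i\,|\det(-\varphi_iI+s_iJ)|=w_i(\varphi_i^2+s_i^2)^n=w_i\sigma_i^{2n}.
\]
By the first formula, the lower right entry of $H$ is $W>0$, and its Schur complement is
\[
FI+\sum_i\lambda_iw_i\,a_i\otimes a_i-W\,\bar a\otimes\bar a=FI+V.
\]
Hence $\det H=W\det(FI+V)$, and the lemma follows from \eqref{beta}.
\end{proof}

We now estimate the denominator in \eqref{betaheis}. Define
\[
\ell(u)=\Big(1+\frac{3u}{2n}\Big)^{2n/N},\qquad u\ge0.
\]
This function is increasing and concave, with $\ell(0)=1$ and $\ell'\le3/N\le1$. In particular $1\le\ell\le2$ on $[0,1]$. Note also that $b_i^{1/N}=\lambda_i^{2n/N}/\ell(1-\lambda_i)$.

\begin{lemma}\label{detbound}
At a nondegenerate moving configuration, for every $k$,
\[
\det(FI+V)^{1/N}\le\min\Big\{\ell(1),\ \ell(1-\lambda_k)+\sqrt{1-t_k}\Big\}.
\]
\end{lemma}

\begin{proof}
Since $FI+V$ is positive definite, $\det(FI+V)\le\Lambda^{2n}$, where
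\[
\Lambda=\frac{\tr(FI+V)}{2n}=1-\bar\delta+\frac{\tr V}{2n},\qquad\bar\delta=\sum_i\lambda_i\delta_i\ge0.
\]
Put $\xi_i=\sqrt{\lambda_iw_i}\,a_i$. Then $|\xi_i|^2\le\lambda_i(3+\delta_i)$ by \eqref{wbounds}, and
\[
\tr V=\sum_i|\xi_i|^2-\Big|\sum_i\sqrt{t_i}\,\xi_i\Big|^2.
\]
Dropping the last term gives $\tr V\le3+\bar\delta$, so $\Lambda\le1+\frac3{2n}$. This is the first bound.

For the second, consider the orthogonal projections of $\R^m$ onto the unit vector $(\sqrt{t_1},\dots,\sqrt{t_m})$ and onto the $k$th coordinate vector. Their difference has norm $\sqrt{1-t_k}$. Applying this to each of the $2n$ components of the $\xi_i$ gives
\[
\Big|\sum_i\sqrt{t_i}\,\xi_i\Big|^2\ge|\xi_k|^2-\sqrt{1-t_k}\,\sum_i|\xi_i|^2.
\]
Hence $\tr V\le3(1-\lambda_k)+3\sqrt{1-t_k}+2\bar\delta$. As $n\ge1$, the terms in $\bar\delta$ again have a nonpositive total coefficient in $\Lambda$. We obtain $\Lambda^{2n/N}\le\ell\big(1-\lambda_k+\sqrt{1-t_k}\big)$, and conclude from $\ell'\le1$.
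\end{proof}

The following inequality is the heart of Theorem \ref{heis}.

\begin{lemma}\label{key}
Every configuration in $\Hn$ satisfies $\sum_i(\beta_i/b_i)^{1/N}\ge1$.
\end{lemma}

\begin{proof}
At a static configuration, $\sum_i\beta_i^{1/N}=1$, and $b_i\le1$. At a degenerate moving one there is nothing to prove. In the remaining case we use \eqref{betaheis}, together with $\sigma_i\ge1$ and $t_i^{1/N}\ge t_i^{1/3}$. It then suffices to prove that
\begin{equation}\label{X}
X:=\sum_it_i^{1/3}\,\ell(1-\lambda_i)\ \ge\ \det(FI+V)^{1/N}.
\end{equation}
Choose $k$ so that $t:=t_k$ is the largest of the $t_i$, and put $\eps=1-t$. For $j\ne k$ we have $1-\lambda_j\ge\lambda_k$, and $\sum_{j\ne k}t_j^{1/3}\ge\eps^{1/3}$. Thus
\begin{equation}\label{X2}
X\ge t^{1/3}\ell(1-\lambda_k)+\eps^{1/3}\ell(\lambda_k).
\end{equation}
We consider three cases. In each we show that $X$ is at least one of the two bounds in Lemma \ref{detbound}.

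\emph{Case $t\le1/6$.} Here $X\ge\sum_it_i^{1/3}\ge t^{-2/3}\ge6^{2/3}>2\ge\ell(1)$.

\emph{Case $1/6\le t\le5/6$.} The right hand side of \eqref{X2} is concave as a function of $\lambda_k\in[0,1]$. Therefore
\[
X\ge\min\big\{t^{1/3}+\eps^{1/3}\ell(1),\ \eps^{1/3}+t^{1/3}\ell(1)\big\}.
\]
The concave function $u^{1/3}+2(1-u)^{1/3}$ exceeds $2$ at $u=1/6$ and at $u=5/6$, because $(5/6)^{1/3}>15/16$ and $(1/6)^{1/3}>17/32$. So it exceeds $2$ on $[1/6,5/6]$. Taking $u=t$ gives
\[
t^{1/3}\ge2(1-\eps^{1/3})\ge\ell(1)(1-\eps^{1/3}),
\]
and taking $u=\eps$ gives the same inequality with $t$ and $\eps$ exchanged. Hence $X\ge\ell(1)$.

\emph{Case $t\ge5/6$.} The function $\eps\mapsto1-(1-\eps)^{1/3}$ is convex, vanishes at $0$, and is less than $1/16$ at $1/6$. So $1-t^{1/3}\le3\eps/8$. Since $1\le\ell\le2$ on $[0,1]$, \eqref{X2} gives
\[
X\ge\ell(1-\lambda_k)-\tfrac34\eps+\eps^{1/3}.
\]
For $\eps\le1/6$ we have $\eps^{2/3}<1/3$ and $\eps^{1/6}<3/4$, so that
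\[
\tfrac34\eps+\sqrt\eps=\eps^{1/3}\big(\tfrac34\eps^{2/3}+\eps^{1/6}\big)\le\eps^{1/3}.
\]
Hence $X\ge\ell(1-\lambda_k)+\sqrt\eps$. This proves \eqref{X}.
\end{proof}

The extremal examples come from \emph{horizontal configurations}. These are given by $x_i=(q_i,0)$ and $y=0$, where the $q_i$ are nonzero and $\sum_i\lambda_iq_i=0$.

\begin{lemma}\label{horizontal}
For such points $x_i$, the origin is the only barycenter, and the configuration is nondegenerate. Moreover $s_i=0$, $\sigma_i=F=1$, $w_i=12/|q_i|^2$ and $a_i=-\frac12Jq_i$.
\end{lemma}

\begin{proof}
Let $y=(q',z')$. Taking $s=0$ in \eqref{dist} gives $c(x_i,y)\ge\frac12|q_i-q'|^2$, with equality at $y=0$. Thus
\[
\sum_i\lambda_ic(x_i,y)\ge\sum_i\lambda_ic(x_i,0)+\tfrac12|q'|^2.
\]
If $q'=0$ and $z'\ne0$, then $\Phi_s\ne0$ at $s=0$, and the inequality is strict. So $0$ is the only barycenter. The formulas follow from $\varphi'(0)=0$ and $\varphi''(0)=-2/3$. Finally $FI+V=I+V$ is positive definite.
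\end{proof}

\begin{proof}[Proof of Theorem \ref{heis}]
By \eqref{interp} and Lemma \ref{key}, for $\nu$-almost every $y$,
\[
\rho(y)^{-1/N}\ge\sum_i\Big(\frac{\beta_i}{b_i}\Big)^{1/N}\Big(\frac{b_i}{\rho_i(T_iy)}\Big)^{1/N}\ge\min_i\Big(\frac{b_i}{\rho_i(T_iy)}\Big)^{1/N}.
\]
This is the density bound. Inequality \eqref{BM} is trivial if some $A_i$ is null. Otherwise we take $\mu_i$ uniform on $A_i$ and use $1\le|Z|\,\|\rho\|_\infty$.

We turn to the second part. The dilations $(q,z)\mapsto(\kappa q,\kappa^2z)$ commute with the formation of $Z$ and multiply all volumes by the same factor. Dilating the sets from Lemma \ref{sharp} so that they have volumes $v_i$, and letting $\eps\to0$, we obtain
\begin{equation}\label{Vupper}
\mathcal V\le\Big(\sum_i(\beta_iv_i)^{1/N}\Big)^N\qquad\text{for every horizontal configuration.}
\end{equation}

Fix $k$. Since $m\ge3$, we can choose nonzero vectors $q_j^0$, $j\ne k$, with $\sum_{j\ne k}\lambda_jq_j^0=0$. Put $e_j=q_j^0/|q_j^0|$. For a unit vector $e$ and small $\eta>0$, consider the horizontal configuration
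\[
q_k=\eta e,\qquad q_j=q_j^0-\frac{\lambda_k}{1-\lambda_k}\,\eta e\quad(j\ne k).
\]
As $\eta\to0$, we have $w_k=12/\eta^2$, while the other $w_j$ stay bounded. So $t_j=O(\eta^2)$ for $j\ne k$, and $\bar a=a_k+O(\eta^2)\to0$. The $k$th term in the definition of $V$ is therefore $O(\eta^2)$, and
\[
V\to3\sum_{j\ne k}\lambda_j\,Je_j\otimes Je_j.
\]
By \eqref{betaheis}, $\beta_j\to0$ for $j\ne k$. As $J$ is orthogonal, \eqref{Vupper} gives in the limit
\begin{equation}\label{Vlimit}
\mathcal V\le\frac{\lambda_k^{2n}\,v_k}{\det\big(I+3\sum_{j\ne k}\lambda_je_j\otimes e_j\big)}.
\end{equation}
In particular $\mathcal V\le\lambda_k^{2n}v_k$. We also have $\lambda_k^{2n}/b_k=\big(1+\frac{3(1-\lambda_k)}{2n}\big)^{2n}\le e^3$. This proves the claim for arbitrary weights.

Suppose now that every weight is less than $\frac1{2n+1}$. Then the numbers $\theta_j=2n\lambda_j/(1-\lambda_k)$, $j\ne k$, lie in $(0,1)$ and have sum $2n$. By Horn's theorem \cite{H}, any vector with entries in $[0,1]$ and with sum $2n$ is the diagonal of an orthogonal projection of rank $2n$. Let $P$ be such a projection of $\R^{m-1}$, with diagonal $(\theta_j)$. Identify its range isometrically with $\R^{2n}$, and let $p_j\in\R^{2n}$ be its columns. Then
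\[
|p_j|^2=\theta_j,\qquad\sum_{j\ne k}p_j\otimes p_j=I.
\]
Since $\theta_j<1$ for every $j$, the kernel of $P$ lies in no coordinate hyperplane. It therefore contains a vector $(\alpha_j)$ with all entries nonzero. Choose $q_j^0=\alpha_jp_j/\lambda_j$. These vectors are nonzero, $\sum_{j\ne k}\lambda_jq_j^0=0$, and
\[
\sum_{j\ne k}\lambda_j\,e_j\otimes e_j=\sum_{j\ne k}\frac{\lambda_j}{\theta_j}\,p_j\otimes p_j=\frac{1-\lambda_k}{2n}\,I.
\]
Now \eqref{Vlimit} reads $\mathcal V\le b_kv_k$. Since $k$ is arbitrary, this and \eqref{BM} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heisent}]
At a nondegenerate moving configuration, \eqref{betaheis}, \eqref{wbounds} and Lemma \ref{detbound} give
\[
\frac{\lambda_i^N}{\beta_i}=\frac{W\det(FI+V)}{w_i\sigma_i^{2n}}\le\Big(1+\frac3{2n}\Big)^{2n}\,\frac{\sum_j\lambda_jd_j^{-2}}{d_i^{-2}}.
\]
We insert this in \eqref{jensen}. At static configurations the integrand in \eqref{jensen} is $0$ if all the $d_i$ vanish, and $+\infty$ otherwise, in agreement with our convention. This proves the inequality.

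For sharpness, let $\lambda_i=1/m$ with $m\ge2n+1$. Identify $\R^{2n}$ with $\mathbb C^n$, let $\zeta$ be a primitive $m$th root of unity, and put
\[
q_j=n^{-1/2}(\zeta^j,\zeta^{2j},\dots,\zeta^{nj}),\qquad j=1,\dots,m.
\]
Since $\sum_j\zeta^{jl}=0$ for $1\le|l|\le2n$, these unit vectors satisfy $\sum_jq_j=0$ and $\frac1m\sum_jq_j\otimes q_j=\frac1{2n}I$ on $\R^{2n}$. The corresponding horizontal configuration has $t_j=1/m$, $\bar a=0$ and $V=\frac3{2n}I$. Hence $\beta_j=m^{-N}(1+\frac3{2n})^{-2n}$ for all $j$.

Let $\mu_j$ be uniform on the sets $A_j^\eps$ of Lemma \ref{sharp}, with $v_j=1$. By \eqref{entlow},
\[
\Ent(\nu)-\sum_j\lambda_j\Ent(\mu_j)\ge2n\log\Big(1+\frac3{2n}\Big)-o(1).
\]
All the $d_j$ tend to $1$ uniformly as $\eps\to0$, so the integral in the theorem tends to $0$.
\end{proof}

\begin{remark}
For $m=2$ and a horizontal configuration, one finds $\det(I+V)=(\lambda_1^3+\lambda_2^3)^{-1}$ and $t_i=\lambda_i^3/(\lambda_1^3+\lambda_2^3)$. So \eqref{betaheis} gives $\beta_i=\lambda_i^{2n+3}$, the coefficient in \eqref{bks}. With two points the ratio $d_1/d_2$ is fixed by the weights, which is why the degeneration used for \eqref{Vlimit} cannot occur.
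\end{remark}

\section{Extension to other Carnot groups}

The first part of Theorem \ref{heis} persists, with an inexplicit constant, on every ideal Carnot group of step two. This class includes the groups of Heisenberg type. We use exponential coordinates $\R^r\times\R^{N-r}$, in which Lebesgue measure is a Haar measure.

\begin{theorem}
Let $M$ be an ideal Carnot group of step two and rank $r$. There is a constant $C$, depending only on $M$ and not on $m$ or the weights, such that in the setting of Theorem \ref{main},
\[
\rho(y)\le C\max_i\lambda_i^{-r}\rho_i(T_iy)\qquad\text{for $\nu$-almost every }y.
\]
Consequently $|Z(A_1,\dots,A_m)|\ge C^{-1}\min_i\lambda_i^r|A_i|$ for all nonempty compact sets $A_i$.
\end{theorem}

\begin{proof}
As in the proof of Theorem \ref{heis}, it suffices to bound $\sum_i(\beta_i/\lambda_i^r)^{1/N}$ from below by a positive constant. At static configurations this sum is at least $1$. So we consider a nondegenerate moving configuration, translated so that $y=0$. Below, $C$ denotes constants depending only on $M$.

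The unit sphere $\{x:d(x,0)=1\}$ is compact. By (F1), for every $x$ on it with $(x,0)$ regular, we have $D_y^2c(x,0)\le CI$ and $|\nabla_yc(x,0)|\le C$. By (F2), $|\det D^2_{xy}c(x,0)|$ is the reciprocal of the Jacobian of $\exp_0$ at $-\nabla_yc(x,0)$, so it is at least $1/C$.

The dilation $S_\kappa=\diag(\kappa I_r,\kappa^2I_{N-r})$ satisfies $c(S_\kappa x,S_\kappa y)=\kappa^2c(x,y)$. Writing $d_i=d(x_i,0)$ and rescaling $x_i$ to the unit sphere, we get
\[
D^2_yc(x_i,0)\le C\diag\big(I_r,\,d_i^{-2}I_{N-r}\big),\qquad\kappa_i\ge C^{-1}d_i^{-2(N-r)}.
\]
Put $W=\sum_j\lambda_jd_j^{-2}$ and $t_i=\lambda_id_i^{-2}/W$. Then $0<H\le C\diag(I_r,WI_{N-r})$, so $\det H\le CW^{N-r}$, and \eqref{beta} gives $\beta_i\ge C^{-1}\lambda_i^rt_i^{N-r}$. Since the $t_i$ have sum $1$,
\[
\sum_i\Big(\frac{\beta_i}{\lambda_i^r}\Big)^{1/N}\ge C^{-1/N}\sum_it_i^{(N-r)/N}\ge C^{-1/N}.\qedhere
\]
\end{proof}

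\end{document}
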